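# Sharp spectral dominance for Dyson-type particle systems with rough drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Debbah, Lasry and Lions proved, without a rate, that the counting function of Dyson Brownian motion converges to the solution of a nonlocal transport equation. We prove uniform convergence at the optimal rate $\log N/N$. The result holds on any finite time horizon, for arbitrary initial data, Lipschitz drifts, and general interactions $f(x,y)/(x-y)$ that need not satisfy a comparison principle. For $\alpha$-Hölder drifts the rate is $(\log N/N)^\alpha$, and the exponent is sharp. For the Dyson interaction we prove uniqueness and convergence for every uniformly continuous drift.

## 1. Introduction

### Setting

For probability measures on $\mathbb R$, put $F_\mu(x)=\mu((-\infty,x])$ and
$$d^+(\nu,\mu)=\sup_x\,(F_\nu-F_\mu)(x),\qquad d(\nu,\mu)=\sup_x|F_\nu-F_\mu|(x).$$
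Thus $d^+(\nu,\mu)=0$ means that $\nu$ spectrally dominates $\mu$.

We study the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X_i(t)}$ of the system
$$dX_i=\Big[\frac1N\sum_{j\ne i}\frac{f(X_i,X_j)}{X_i-X_j}+b(t,X_i)\Big]dt+\sigma_i(t)\,dB_i,\qquad 0\le t\le T. \tag{1}$$
The $B_i$ are independent Brownian motions and the $\sigma_i$ are progressively measurable. We fix a real number $n$ with
$$3\le n\le N,\qquad \sigma_i^2\le 1/n,\qquad\text{and put}\quad\gamma=\frac{\log n}{n}.$$
For $\beta$-Dyson Brownian motion, $\sigma_i^2=2/(\beta N)$, and one takes $n=N\min(1,\beta/2)$.

Our results apply to any continuous adapted solution with $\int_0^T|X_i-X_j|^{-1}dt<\infty$ almost surely for $i\neq j$. Collisions are allowed. Initial positions are deterministic; random ones are handled by conditioning.

A *weak solution* of the limit equation is a weakly continuous path of probability measures such that, for all $\varphi\in C_c^2$,
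$$\langle\mu_t-\mu_0,\varphi\rangle=\int_0^t\Big[\langle\mu_s,b\varphi'\rangle+\frac12\iint\frac{f(x,y)\varphi'(x)-f(y,x)\varphi'(y)}{x-y}\,d\mu_s\,d\mu_s\Big]ds. \tag{2}$$
The quotient is extended continuously to the diagonal. For $f\equiv1$ and $b=0$, $F_{\mu_t}$ is the viscosity solution of [1].

We use two hypotheses.

**(K)** $f\in C^2(\mathbb R^2)$ is bounded together with its first and second derivatives, and
$$\inf_xf(x,x)>0,\qquad \sup_x\int\frac{|\partial_yf(x,y)|}{1+|x-y|}\,dy<\infty.$$

**(B)** $b$ is Borel, $b(\cdot,0)$ is bounded, and $x\mapsto b(t,x)/\sqrt{f(x,x)}$ has modulus of continuity $\omega$ for every $t$. Here $\omega$ is continuous and concave, $\omega(0)=0$, and $\omega(r)\ge r$.

No symmetry or monotonicity is imposed on the interaction. For example, (K) allows $f=(1-(x-y)^2)e^{-(x-y)^2}$, which is attractive at distances greater than one.

### Previous results

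*Convergence and uniqueness.* Convergence for the Dyson model goes back to Chan, Rogers–Shi and Cépa–Lépingle [14]. Li–Li–Xie [11] treat general potentials.

Bertucci–Debbah–Lasry–Lions [1, Theorem 3], with a correction in [2], prove almost everywhere convergence of $F_{\mu^N}$ for $f\equiv1$, $b=0$. They also prove uniqueness for kernels with a comparison principle and one-sided Lipschitz drifts. Without comparison, [1, 2] prove uniqueness among solutions with bounded density. Małecki–Pérez [10] obtain (2) along subsequences for general matrix flows, with uniqueness in special cases. Bertucci–Lions–Souganidis [3] describe well-posedness for general drifts as mostly open.

*Rates.* Guillin–Le Bris–Monmarché [4] obtain the rate $N^{-1/2}$ in the Wasserstein distance $W_2$, uniformly in time for quadratic confinement.

Huang–Landon [5] locate the particles up to an index error $(\log N)^{3+\delta}$. They assume $f\equiv1$, $\beta\ge1$, a $C^3$ drift, bounded initial support, and $t\le(\log N)^{-2}$. See also [6] for $b=0$.

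The order $\log N/N$ is known for equilibrium ensembles with regular potentials and for Wigner matrices [7, 8]. The preprint [9] obtains bounds of this order for one particular dynamics, Siegel Brownian motion.

### New results

Throughout, $D>0$ is arbitrary.

**Theorem 1 (optimal rate).** Assume (K), (B) and $\int_0^1\omega(r)\,dr/r<\infty$. There is $C=C(f,\omega,T,D)$ with the following properties.

(a) Every probability measure $\mu_0$ gives rise to exactly one weak solution. Its density at time $t>0$ is at most $Ct^{-1/2}$. Any two weak solutions satisfy $d(\nu_t,\mu_t)\le C\,d(\nu_0,\mu_0)$.

(b) With probability at least $1-n^{-D}$,
$$\sup_{Tn^{-D}\le t\le T}d(\mu^N_t,\mu_t)\le C\Big[d(\mu_0^N,\mu_0)+\omega\Big(\frac{\log n}{n}\Big)\Big].$$

There is no support, moment or regularity assumption on the initial data. For $n\asymp N$, the rate is $\log N/N$ for Lipschitz drifts and $(\log N/N)^\alpha$ for $\alpha$-Hölder drifts.

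For the Dyson kernel, the comparison principle holds directly between the particles and the limit, with constant one and an error linear in time.

**Theorem 2 (quantitative dominance).** Let $f\equiv1$, and let $b$ satisfy (B) and be $L$-Lipschitz in $x$. Add bounded progressively measurable drifts $r_i(t)\ge0$ to (1). With probability at least $1-n^{-D}$,
$$\sup_{Tn^{-D}\le t\le T}d^+(\mu_t^N,\mu_t)\le d^+(\mu^N_0,\mu_0)+C_D(1+LT)\frac{\log n}{n}.$$
If all $r_i=0$, the same holds for $d$. If $\nu$ is a weak solution with drift $b+r$, where $r\ge0$ is bounded and Borel, then $d^+(\nu_t,\mu_t)\le d^+(\nu_0,\mu_0)$.

**Theorem 3 (continuous drifts).** Let $f\equiv1$ and assume only (B), with an arbitrary modulus.

(a) For every $\mu_0$ there is exactly one weak solution. It has no atoms for $t>0$.

(b) If $\mu_0^N\to\mu_0$ weakly and $n=n(N)\to\infty$, then $\sup_{\tau\le t\le T}d(\mu_t^N,\mu_t)\to0$ in probability for every $\tau>0$. The convergence is almost sure if $n\ge N^a$ for some $a>0$.

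Part (b) also holds under the hypotheses of Theorem 1.

**Corollary 4 (all times).** Let $f\equiv1$, and let $b=b(x)$ be Lipschitz with $b'\le-\kappa<0$. Suppose $\mu_0^N$ and $\mu_0$ have second moments at most $m_2$. There is $C=C(b,m_2,D)$ such that, for each $t\ge1$, with probability at least $1-Cn^{-D}$,
$$d(\mu_t^N,\mu_t)\le d(\mu_0^N,\mu_0)+C(\log n)^2/n.$$

Section 5 shows that $\log N/N$ cannot be improved, and that the Hölder rate is optimal up to its logarithm. We do not treat discontinuous drifts, or kernels that vanish somewhere on the diagonal, such as the Wishart kernel.

### Method

We follow the harmonic extension $u$ of $h=F_{\mu^N}-F_\mu$ along characteristics driven by the *average* of the two Stieltjes transforms. The nonlinear term then cancels exactly. An $L$-Lipschitz drift contributes at most $3L(\sup h-u)$, which is small near a maximum. This gives a maximum principle in which the noise costs only $O(\gamma)$ per time step $1/L$.

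The use of characteristics started from a lattice comes from [5]. Logarithmic potentials and smoothed counting functions are also studied dynamically in [8, 9, 13].

## 2. Preliminaries

The scaling $X(t)\mapsto X(Tt)/\sqrt T$ preserves the bound on the noise and replaces a Lipschitz constant $L$ by $LT$. It preserves (K) and (B) up to constants. **We therefore take $T=1$.** We may also increase $D$, and we assume $D\ge4$.

A *Dyson solution with drift $c$* is a weak solution with $f\equiv1$ and $b=c$, where $c$ is Borel with at most linear growth. Put
$$Q_\mu(\varphi)=\frac12\iint\frac{\varphi'(x)-\varphi'(y)}{x-y}\,d\mu\,d\mu .$$
By a cutoff and dominated convergence, the equation for a Dyson solution holds for all $\varphi\in C^2$ with $\varphi$, $(1+|x|)\varphi'$ and $\varphi''$ bounded.

A *Dyson system with drifts $v_i$* is (1) with $f\equiv1$ and with $b(t,X_i)$ replaced by progressively measurable processes $v_i$. By Itô's formula, its empirical measure $\nu$ satisfies
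$$d\langle\nu,\varphi\rangle=Q_\nu(\varphi)\,dt+\frac1N\sum_i\Big[v_i\varphi'(X_i)+\frac12\Big(\sigma_i^2-\frac1N\Big)\varphi''(X_i)\Big]dt+\frac1N\sum_i\sigma_i\varphi'(X_i)\,dB_i. \tag{3}$$
The term $-1/N$ removes the diagonal from $Q_\nu$. Note that $|\sigma_i^2-1/N|\le1/n$.

For $z=E+i\eta$ with $\eta>0$, set
$$P_z(x)=\frac{\eta}{\pi|z-x|^2},\qquad G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad p_\mu(z)=-\operatorname{Im}G_\mu(z)=\pi\langle\mu,P_z\rangle.$$
We will use the elementary bounds
$$p_\mu\le|G_\mu|\le1/\eta,\qquad |P_z'|\le P_z/\eta,\qquad |x-E|\,|P_z'(x)|\le2P_z(x). \tag{4}$$

### 2.1 Reduction to the Dyson kernel

We use a change of variables of Lamperti type. Let $g(x)=f(x,x)^{-1/2}$ and $\Phi(x)=\int_0^xg$. The map $\Phi$ is increasing and bi-Lipschitz, so it preserves $d$. Define $K$ by
$$\frac{g(x)f(x,y)}{x-y}=\frac1{\Phi(x)-\Phi(y)}+K(x,y). \tag{5}$$

**Lemma 5.** Under (K), the function $K$ is bounded and Lipschitz, and
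$$\sup_x\Big|\int K(x,y)\,d(\nu-\mu)(y)\Big|\le C\,d(\nu,\mu).$$

*Proof.* Write $\Phi(x)-\Phi(y)=(x-y)J(x,y)$, where $J=\int_0^1g(y+s(x-y))\,ds$. Then $J\in C_b^2$ and $\inf J>0$. The function $S=g(x)f(x,y)-1/J$ is in $C_b^2$ and vanishes on the diagonal. Hence
$$K=\frac{S}{x-y}=\int_0^1\partial_1S(y+s(x-y),y)\,ds\in C_b^1.$$
For $|x-y|\ge1$, differentiating (5) gives
$$|\partial_yK|\le C|\partial_yf|\,|x-y|^{-1}+C|x-y|^{-2}.$$
So $\sup_x\int|\partial_yK|\,dy<\infty$, and integration by parts finishes the proof. ∎

Insert $\varphi=\psi\circ\Phi$ in (2) and use (5). This shows that $\mu$ solves (2) if and only if $\Phi_\#\mu$ is a Dyson solution with drift
$$c_\mu(t,\Phi(x))=g(x)b(t,x)+\int K(x,y)\,d\mu_t(y). \tag{6}$$
Under (B), this drift has modulus $C\omega$, with $C$ independent of $\mu$.

Likewise, $Y_i=\Phi(X_i)$ is a Dyson system with noise coefficients $g(X_i)\sigma_i$ and drifts
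$$v_i=c_{\mu^N}(t,Y_i)-\frac{K(X_i,X_i)}N+\frac12g'(X_i)\sigma_i^2. \tag{7}$$
By Lemma 5,
$$|v_i-c_\mu(t,Y_i)|\le C\big(d(\mu_t^N,\mu_t)+1/n\big). \tag{8}$$

### 2.2 Tightness and existence

**Lemma 6.** Fix a tight family of initial measures, $A>0$ and $\theta\in(0,1)$. There is $R\ge3$ such that
$$\sup_{t\le1}\nu_t(\{|x|>R\})\le\theta$$
for every Dyson solution that starts in this family and has drift bounded by $A(1+|x|)$. For a Dyson system with $|v_i|\le A(1+|X_i|)$, the same holds with probability at least $1-e^{-n^2/2}$.

*Proof.* Choose $R_0$ so that the initial mass outside $[-R_0,R_0]$ is at most $\theta/2$. Since $\int^\infty dx/(1+x)=\infty$, for large $R$ there is a $C^2$ function $0\le\varphi\le1$ that vanishes on $[-R_0,R_0]$, equals $1$ outside $[-R,R]$, and satisfies
$$(1+A)\|(1+|x|)\varphi'\|_\infty+\|\varphi''\|_\infty\le\theta/4.$$
The finite variation terms in (2) or (3) contribute at most $\theta/4$. The martingale in (3) has bracket at most $(\theta/4n)^2$, so it reaches $\theta/4$ with probability at most $e^{-n^2/2}$. ∎

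**Lemma 7.** Assume (K) and (B). A weak solution exists for every $\mu_0$. Any sequence of weak solutions with weakly convergent initial data has a subsequence that converges to a weak solution, weakly and uniformly in time.

*Proof.* Work in the variable $\Phi(x)$. Lemma 6 gives tightness, and the equation gives equicontinuity of $t\mapsto\langle\mu_t,\varphi\rangle$ for $\varphi\in C_c^2$. So Arzelà–Ascoli applies. All integrands in the equation are bounded and continuous in space, so limits are weak solutions.

For existence, solve (1) with $\sigma_i=0$ from distinct points whose empirical measures tend to $\mu_0$. Carathéodory's theorem gives a local solution. Gronwall's lemma bounds $\sum Y_i^2$. With $S_i=\frac1N\sum_{j\ne i}(Y_i-Y_j)^{-1}$,
$$\frac d{dt}\sum_{i<j}\log|Y_i-Y_j|=N\sum_iS_i(S_i+v_i)\ge-\frac N4\sum_iv_i^2.$$
Hence there are no collisions, and the solution is global. By (3) and (7), the compactness argument above applies as $N\to\infty$ and produces a weak solution. ∎

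### 2.3 A density bound

The next lemma extends bounds of Biane [12] for zero drift and of [2] for Lipschitz drifts.

**Lemma 8.** Let $\mu$ be a Dyson solution whose drift $c$ has a concave modulus $\omega_1$ in space. For $0<\tau\le t$,
$$\sup_zp_{\mu_t}(z)\le\tau^{-1/2}+2\int_0^{\sqrt\tau}\frac{\omega_1(r)}r\,dr.$$
If the right side is finite, $\mu_t$ has a density bounded by $1/\pi$ times it. If $c$ is $L$-Lipschitz, then $p_{\mu_t}\le t^{-1/2}+3\sqrt L$.

*Proof.* From any $z_t$ in the upper half-plane, solve $\dot z_s=G_{\mu_s}(z_s)+c(s,E_s)$ backward on $[t-\tau,t]$. A solution exists because the height increases backward in time. Put $p_s=p_{\mu_s}(z_s)=-\dot\eta_s$.

Since $Q_\mu((z-\cdot)^{-1})=-G_\mu G_\mu'$, we have
$$\frac d{ds}G_{\mu_s}(z_s)=\int\frac{c(s,x)-c(s,E_s)}{(z_s-x)^2}\,d\mu_s(x).$$
Now $|\operatorname{Im}(z-x)^{-2}|=2\eta|x-E|/|z-x|^4$, and concavity gives $r\omega_1(r)/(r^2+\eta^2)\le\omega_1(\eta)/\eta$. Therefore
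$$|\dot p_s|\le2\frac{\omega_1(\eta_s)}{\eta_s}\,(-\dot\eta_s). \tag{9}$$

At some time in $[t-\tau,t]$ we have $p_s\le\tau^{-1/2}$. Otherwise $\eta_{t-\tau}>\sqrt\tau$, contradicting $p\le1/\eta$. After the last such time, $\eta_s\le1/p_s<\sqrt\tau$. Integrating (9) from that time proves the bound.

Letting $\eta\downarrow0$ gives the density bound. For the last claim take $\tau=\min(t,1/L)$. ∎

## 3. The stochastic maximum principle

In this section, constants depend only on $D$.

Let $1\le L\le n$. Let $c(t,x)$ be Borel and $L$-Lipschitz in $x$, with $c(\cdot,0)$ bounded. Let $\mu$ be a Dyson solution with drift $c+\bar r$. Let $\nu$ be either

- the empirical measure of a Dyson system with drifts $c(t,X_i)+r_i(t)$, or
- a Dyson solution with drift $c+r$, in which case $n\ge3$ is a free parameter.

Assume the remainders are bounded. Assume also that, for some possibly random $\varepsilon(t)\in[0,n]$,
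$$\bar r\le\varepsilon(t),\qquad r_i\ge-\varepsilon(t)\quad(\text{respectively } r\ge-\varepsilon(t)).$$

Put $t_0=n^{-D}$ and $I_0=[0,t_0]$. For $1\le k\le\lceil L\rceil$, put $t_k=\min(1,t_0+k/L)$ and $I_k=[t_{k-1},t_k]$. Suppose that
$$\sup_zp_{\mu_t}(z)\le\Theta(t)\le n^D\qquad(t_0\le t\le1).$$
Finally, define
$$h_t=F_{\nu_t}-F_{\mu_t},\qquad u_t(z)=\int P_zh_t\,dx,\qquad M(t)=\sup_xh_t(x),$$
and $M_k=\sup_{I_k}M$, $\varepsilon_k=\sup_{I_k}\varepsilon$.

**Proposition 9.** There is $C_*=C_*(D)\ge1$ such that, with probability at least $1-n^{-D}$ (surely, in the second case), for all $1\le k\le\lceil L\rceil$,
$$M(t_0)\le M(0)+C_*\gamma, \tag{10}$$
$$M_k\le\sup_{0<\operatorname{Im}z\le3}\big[u_{t_{k-1}}(z)+C_*\varepsilon_k\operatorname{Im}z\big]+C_*\gamma, \tag{11}$$
$$M_k\le M(t_{k-1})+C_*\Big(\gamma+\varepsilon_k\int_{I_k}\Theta\,dt+\varepsilon_k^2|I_k|\Big). \tag{12}$$

*Proof.* We treat the particle case. In the other case the Itô correction and the martingale below are absent, and Step 3 is not needed.

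**Step 1: evolution along characteristics.** A *characteristic* is a solution $z_t=E_t+i\eta_t$ of
$$\dot z_t=\tfrac12\big(G_{\nu_t}+G_{\mu_t}\big)(z_t)+c(t,E_t).$$
The vector field is uniformly Lipschitz in $z$ on each half-plane $\{\eta\ge\text{const}>0\}$. Forward characteristics from deterministic points are therefore adapted. Moreover,
$$-\dot\eta=\tfrac12(p_\nu+p_\mu)\in(0,1/\eta],\qquad\text{so}\quad\eta_s^2\le\eta_t^2+2(t-s)\quad(s\le t). \tag{13}$$

We have $u_t(z)=\langle\nu_t-\mu_t,\varphi_z\rangle$, where
$$\varphi_z(x)=\int_x^\infty P_z=1-\frac1\pi\arg(z-x),\qquad\varphi_z'=-P_z=\frac1\pi\operatorname{Im}\frac1{z-x}.$$
Consequently,
$$Q_\nu(\varphi_z)-Q_\mu(\varphi_z)=\frac1{2\pi}\operatorname{Im}(G_\nu^2-G_\mu^2).$$
The motion of $z_t$ contributes $-\frac1\pi\operatorname{Im}[(G_\nu-G_\mu)\dot z]\,dt$ to $d[u_t(z_t)]$. The quadratic terms cancel, and (2) and (3) give
$$d[u_t(z_t)]=(A_1+A_2+A_3)\,dt+dm,$$
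where
$$A_1=-\langle\nu-\mu,\psi\rangle,\qquad\psi(x)=(c(t,x)-c(t,E))P_z(x),$$
$$A_2=\langle\mu,\bar rP_z\rangle-\frac1N\sum_ir_iP_z(X_i),$$
$$A_3=-\frac1{2N}\sum_i\Big(\sigma_i^2-\frac1N\Big)P_z'(X_i),\qquad dm=-\frac1N\sum_i\sigma_iP_z(X_i)\,dB_i.$$

By (4), $|\psi'|\le3LP_z$. Also $\psi$ vanishes at infinity, so $\int\psi'=0$. Since $M-h\ge0$,
$$A_1=\int\psi'h=-\int\psi'\,(M-h)\le3L\big(M(t)-u_t(z_t)\big). \tag{14}$$
By (4), (13) and $P_z\le1/(\pi\eta)$,
$$A_2\le\varepsilon(t)(-\dot\eta),\qquad|A_3|\le\frac1n\,\frac{-\dot\eta}\eta,\qquad\frac{d\langle m\rangle}{dt}\le\frac1{n^2}\,\frac{-\dot\eta}\eta. \tag{15}$$

**Step 2: the flow is bi-Lipschitz.** Let $z,z'$ be distinct characteristics. Write $\bar\mu=(\nu+\mu)/2$, so that $\int|z-x|^{-2}d\bar\mu=-\dot\eta/\eta$. Then
$$\Big|\frac d{dt}\log|z-z'|\Big|\le L+\int\frac{d\bar\mu(x)}{|z-x||z'-x|}\le L-\frac12\frac d{dt}\log(\eta\eta').$$
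Put $\eta_*=n^{-D-2}$. Each $I_k$ has length at most $1/L$. So within $I_k$, while both heights lie in $[\eta_*/2,3]$, the distance $|z-z'|$ increases or decreases by a factor of at most
$$\Lambda=17/\eta_*\ \ge\ 6e/\eta_*.$$

**Step 3: simultaneous control of the noise.** Put $\zeta=\eta_*^2/(40n)$. At the left endpoint of each $I_k$, $k\ge0$, start a characteristic from every point of $\zeta(\mathbb Z+i\mathbb Z)$ with height in $(\eta_*/2,3]$. Stop it at the end of $I_k$ or when its height reaches $\eta_*/2$. We call these the *lattice characteristics*.

By (15), each associated martingale has total bracket
$$\langle m\rangle\le q:=n^{-2}\log(6/\eta_*).$$

There are infinitely many of these martingales, but their brackets are summable. By Step 2, the unstopped lattice characteristics are $\zeta/\Lambda$-separated at each time. They lie in the strip $\eta_*/2\le\eta\le3$, where
$$P_z(x)\le \frac{C}{\eta_*(1+|x-E|^2)}.$$
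Hence $\sup_x\sum_zP_z(x)^2\le n^C$, and so $\sum_m\langle m\rangle\le n^C$.

Apply Doob's inequality up to the first time $|m|=\lambda$, and the exponential martingale inequality after that time. This gives
$$\mathbb P(\sup|m|\ge2\lambda)\le\lambda^{-2}\,\mathbb E\langle m\rangle\cdot2e^{-\lambda^2/(2q)}.$$
Take $\lambda=C\gamma$ with $C$ large, and sum over the lattice and the at most $n+2$ intervals. With probability at least $1-n^{-D}$, all the martingales are bounded by $2\lambda$.

We work on this event from now on. By (14) and (15), every lattice characteristic satisfies, for $s\le t$ in $I_k$ up to its stopping time,
$$u_t(z_t)-u_s(z_s)\le3L\int_s^t\big(M(v)-u_v(z_v)\big)dv+\varepsilon_k(\eta_s-\eta_t)+C\gamma. \tag{16}$$

**Step 4: a lattice characteristic nearly attains the maximum.** We claim that, for every $t\in I_k$ with $t\ge t_0$, some lattice characteristic of $I_k$ survives until time $t$ and satisfies
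$$\eta_t\le2\eta_*,\qquad u_t(z_t)\ge M(t)-5/n. \tag{17}$$

Choose $x_0$ with $h_t(x_0)\ge M(t)-1/n$. The function $F_{\nu_t}$ is nondecreasing and $F_{\mu_t}$ is $(n^D/\pi)$-Lipschitz. So $h_t\ge M(t)-2/n$ on $[x_0,x_0+2n\eta_*]$.

For $z'=x_0+n\eta_*+i\eta_*$, the kernel $P_{z'}$ has mass at most $1/n$ outside this interval. Since $M-h\le2$, we get $u_t(z')\ge M(t)-4/n$.

Run the characteristic through $(t,z')$ backward to the left endpoint of $I_k$. By (13), its height stays in $[\eta_*,2]$. Choose a lattice point within $\zeta$ of its starting point. By Step 2, the corresponding lattice characteristic stays within $\Lambda\zeta<\eta_*/(2n)$ of it, and so survives until time $t$. Finally,
$$|\nabla u|=|G_\nu-G_\mu|/\pi\le2/(\pi\eta),$$
so the two values of $u_t$ differ by at most $1/n$. This proves (17).

**Step 5: proof of (10) and (11).** Apply (16) and (17) on $I_0$ with $t=t_0$. Using (13),
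$$M(t_0)\le M(0)+6Lt_0+n\sqrt{2t_0}+C\gamma.$$
Since $L\le n$ and $D\ge4$, this proves (10).

Now let $k\ge1$. Choose $t\in I_k$ with $M(t)\ge M_k-1/n$, and take the characteristic given by (17). Let $a=\eta_{t_{k-1}}\le3$ be its initial height, and put
$$w(s)=M_k-u_s(z_s)\ \ge\ M(s)-u_s(z_s)\ \ge\ 0.$$
Since $w(t)\le6/n$, inequality (16) gives
$$w(s)\le3L\int_s^tw(v)\,dv+\varepsilon_ka+C\gamma.$$
Gronwall's lemma, applied backward in time, yields
$$w(s)\le w_*:=e^3(\varepsilon_ka+C\gamma)\qquad(t_{k-1}\le s\le t). \tag{18}$$
Taking $s=t_{k-1}$ proves (11).

**Step 6: proof of (12).** Along the same characteristic, (4) and (18) give
$$p_\nu-p_\mu=\pi\int P_z'\,(M-h)\le\pi w_*/\eta.$$
Hence $-\dot\eta\le\Theta+2w_*/\eta$. Integrating over the times at which $\eta\ge\sqrt{w_*|I_k|}$, we obtain
$$a\le2\eta_*+\int_{I_k}\Theta\,dt+3\sqrt{w_*|I_k|}.$$
Insert this in the definition of $w_*$. Using $\varepsilon_k\eta_*\le1/n$ and Young's inequality,
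$$w_*\le C\Big(\gamma+\varepsilon_k\int_{I_k}\Theta\,dt+\varepsilon_k^2|I_k|\Big).$$
Since $M_k\le M(t_{k-1})+w_*$, this proves (12). ∎

Reflecting both measures by $x\mapsto-x$ turns $d^+(\nu,\mu)$ into $d^+(\mu,\nu)$. So if the remainders are bounded by $\varepsilon(t)$ in absolute value, then (10) and (12) hold for the two-sided distance $d$, with probability at least $1-2n^{-D}$.

The proof is unchanged if $\nu_0$ and the path $\mu$ are random and measurable at time $0$, because the characteristics remain adapted.

## 4. Proofs of the main results

### Proof of Theorem 2

After scaling, replace the Lipschitz constant by $L'=\max(1,LT)$. If $L'>n$, the estimate is trivial. Otherwise, Lemma 8 gives
$$p_{\mu_t}\le t^{-1/2}+3\sqrt{L'}\le n^D\qquad(t\ge t_0).$$
Apply Proposition 9 with $c=b$ and $\varepsilon=0$, and sum (10) and (12). Reflection gives the two-sided estimate. For two weak solutions, use the deterministic case and let $n\to\infty$. ∎

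### Proof of Theorem 1

Existence is Lemma 7. Let $\mu$ be any weak solution, and pass to the variable $\Phi(x)$. Then $\mu$ is a Dyson solution whose drift $c_\mu$ has modulus $\omega_1=C\omega$. By Lemma 8 we may take $\Theta(t)=t^{-1/2}+C$. This also proves the density bound.

The change of variables multiplies the noise by a bounded factor. We compensate by dividing $n$ by a constant and increasing $D$. By concavity, this changes $\omega(\gamma)$ by at most a constant factor. We may assume $n$ is large, since (b) is trivial for bounded $n$.

Define
$$c(t,x)=\frac1{2\gamma}\int_{x-\gamma}^{x+\gamma}c_\mu(t,y)\,dy,\qquad L=\max\Big(L_0,\frac{\omega_1(\gamma)}\gamma\Big),$$
where the constant $L_0\ge1$ is fixed below. Then $c$ is $L$-Lipschitz and $|c-c_\mu|\le\omega_1(\gamma)$. Also $L\le n$ for large $n$.

Write $\Delta(t)=d(\mu_t^N,\mu_t)$. By (8), all remainders are bounded in absolute value by
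$$\varepsilon(t)=C\big(\omega(\gamma)+\Delta(t)\big)\le C'.$$
Put $y_0=\omega(\gamma)+\Delta(t_0)$ and, for $k\ge1$,
$$y_k=\omega(\gamma)+\sup_{I_k}\Delta,\qquad a_k=\int_{I_k}(1+\Theta)\,dt.$$
The two-sided form of (12) gives
$$y_k\le y_{k-1}+C_*\gamma+C_1a_ky_k,$$
with $C_1$ independent of $L_0$.

We have $a_k\le CL^{-1/2}$ and $\sum_ka_k\le C$. Fix $L_0$ so large that $C_1a_k\le1/2$. Then $y_k\le e^{2C_1a_k}(y_{k-1}+C_*\gamma)$. Iterating and using (10),
$$\max_ky_k\le C(y_0+L\gamma)\le C\big(\Delta(0)+\omega(\gamma)\big).$$
This proves (b).

If $\nu$ is a second weak solution, Lemma 5 gives $|c_\nu-c_\mu|\le C\,d(\nu_t,\mu_t)$. The same argument therefore applies in the deterministic case of Proposition 9. Letting $n\to\infty$ gives $d(\nu_t,\mu_t)\le C\,d(\nu_0,\mu_0)$, and hence uniqueness. ∎

### Proof of Theorem 3

First assume the hypotheses of Theorem 1. Let $\tilde\mu^N$ be the weak solution started from $\mu_0^N$. By Lemma 7 and uniqueness, $\tilde\mu^N\to\mu$ weakly, uniformly in time. Since $\mu_t$ has uniformly bounded density for $t\ge\tau$,
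$$\sup_{\tau\le t\le1}d(\tilde\mu_t^N,\mu_t)\to0. \tag{19}$$
Theorem 1(b), applied to $\mu^N$ and $\tilde\mu^N$, now gives convergence in probability. If $n\ge N^a$, take $D>1/a$ and apply Borel–Cantelli.

Now let $f\equiv1$ and let $\omega$ be arbitrary. Existence is again Lemma 7.

Fix $\theta\in(0,1)$. Take $R$ from Lemma 6, valid for the initial measures under consideration and for all drifts within uniform distance $1$ of $b$. Put
$$\varepsilon=\frac{\theta}{2C_*R}.$$
By mollification, choose an $L$-Lipschitz drift $c$, with $L\geq1$, such that $|b-c|\le\varepsilon$.

Let $\nu$ be either $\mu^N$ or a weak solution with drift $b$. Let $\mu^c$ be the Dyson solution with drift $c$ started from $\nu_0$. For large $n$, apply Proposition 9 to $(\nu,\mu^c)$, and work also on the event of Lemma 6. Then $h_t\le\theta$ outside $[-R,R]$.

For $\eta\le3\le R$,
$$\int_{|x|>R}P_z\,dx\ge\frac2\pi\arctan\frac\eta R\ge\frac\eta{2R}.$$
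So if $M(t_{k-1})\le H$ with $H\ge2\theta$, then
$$u_{t_{k-1}}(z)\le H-\frac{\theta\eta}{2R}=H-C_*\varepsilon\eta.$$
This absorbs the drift error in (11), which gives $M_k\le H+C_*\gamma$. By (10), induction and reflection,
$$\sup_{t_0\le t\le1}d(\nu_t,\mu_t^c)\le2\theta+C_*(L+2)\gamma. \tag{20}$$
In the particle case, (20) fails with probability at most $2n^{-D}+e^{-n^2/2}$.

For weak solutions, let $n\to\infty$. Any two solutions with the same initial measure are then within distance $4\theta$ of each other. Since $\theta$ is arbitrary, they coincide. For $t>0$, their distribution function is a uniform limit of continuous functions. This proves (a).

For (b), apply (20) to both $\mu^N$ and $\mu$, and apply (19) with the Lipschitz drift $c$. Outside the exceptional event,
$$\sup_{\tau\le t\le1}d(\mu_t^N,\mu_t)\le4\theta+o(1).$$
Both modes of convergence follow as before. ∎

### Proof of Corollary 4

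We use the standard contraction estimate (compare [4, 11])
$$W_2(\mu'_t,\mu_t)\le e^{-\kappa(t-s)}W_2(\mu'_s,\mu_s) \tag{21}$$
for weak solutions. To prove it, take two ordered noiseless systems $x,y$. Since $r\mapsto1/r$ decreases on $(0,\infty)$,
$$\frac d{dt}\sum_i(x_i-y_i)^2\le-2\kappa\sum_i(x_i-y_i)^2.$$
Choose initial data converging in $W_2$. Then Theorem 3 and lower semicontinuity of $W_2$ give (21).

Similarly, (3) with $\varphi=x^2$ and the bound $2xb(x)\le-\kappa x^2+C$ give $\sup_s\mathbb E\langle\mu_s^N,x^2\rangle\le C$. The same bound for $\mu_s$ follows by approximation.

Put $\tau=1+(D+2)\kappa^{-1}\log n$. If $t\le\tau$, apply Theorem 2 with $T=t$.

Otherwise let $s=t-\tau$, and let $\mu'$ be the weak solution started from $\mu_s^N$ at time $s$. Theorem 2, applied from time $s$, gives
$$d(\mu_t^N,\mu_t')\le C(\log n)^2/n$$
with probability at least $1-n^{-D}$. By Markov's inequality, $W_2(\mu_s^N,\mu_s)\le n^D$ with probability at least $1-Cn^{-2D}$. Then (21) gives $W_2(\mu_t',\mu_t)\le n^{-2}$.

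By Lemma 8, the density of $\mu_t$ is bounded uniformly for $t\ge1$. Hence
$$d(\mu_t',\mu_t)^2\le C\int|F_{\mu_t'}-F_{\mu_t}|\,dx\le CW_2(\mu_t',\mu_t)\le Cn^{-2}.$$
The triangle inequality finishes the proof. ∎

## 5. Sharpness

**The logarithm is necessary.** Take $f\equiv1$, $b=0$, $\sigma_i^2=1/N$ and $X_i(0)=0$. Then $\mu_1^N$ is the spectral measure of a GUE matrix and $\mu_1$ is the semicircle law. Claeys, Fahs, Lambert and Webb [7] proved that
$$\frac N{\log N}\,d(\mu_1^N,\mu_1)\to\frac1\pi\quad\text{in probability}.$$
So the order $\log N/N$ in Theorems 1 and 2 is optimal.

**The Hölder exponent is optimal.** The next result shows that no Hölder condition can replace the Lipschitz condition in the uniform $\log N/N$ estimate. The example is noiseless, and its drift depends on $N$ with uniformly bounded Hölder norm.

**Proposition 10.** Let $0<\alpha<1$, $f\equiv1$ and $\sigma_i=0$. For all large $N$, there are initial points and a drift $0\le b\le1$, with $\alpha$-Hölder constant at most $1$ in $x$, such that $\mu_0=\mu_0^N$ and
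$$d(\mu_1^N,\mu_1)\ge c_\alpha N^{-\alpha},\qquad c_\alpha>0.$$

*Proof.* Let $X$ be the noiseless system with zero drift, started from distinct points of $[-1,1]$. Put $A=(\sqrt2+2/\alpha)/\pi$ and $a=1/(4A)$, and define
$$b(t,x)=\min\Big(\min_i|x-X_i(t)|,\ \frac aN\Big)^\alpha.$$
This drift vanishes at the particles, so $X$ also solves (1) with drift $b$.

Let $\mu$ and $\mu^0$ be the weak solutions started from $\mu_0^N$ with drifts $b$ and $0$. We compare them with two semicircular solutions: the one started from $\delta_{-1}$ with drift $0$, and the one started from $\delta_1$ with drift $1$. The last assertion of Theorem 2 and its reflection show that $\mu_t$ and $\mu_t^0$ are supported in $[-3,4]$ for $t\le1$.

By Lemma 8, $\mu_t$ has density at most $A$ for $1/2\le t\le1$. The points within distance $a/N$ of a particle therefore carry mass at most $2aA=1/2$. Testing (2) with a function equal to $x$ near $[-3,4]$ gives
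$$7\,d(\mu_1,\mu_1^0)\ge\langle\mu_1-\mu_1^0,x\rangle=\int_0^1\langle\mu_t,b\rangle\,dt\ge\frac14\Big(\frac aN\Big)^\alpha.$$
On the other hand, Theorem 2 with $n=N$ gives $d(\mu_1^N,\mu_1^0)\le C\log N/N=o(N^{-\alpha})$. The triangle inequality finishes the proof. ∎
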